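\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\cJ{\mathcal{J}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\bV{\mathbf{V}}
\def\bm{\mathbf{m}}
\def\su{\mathsf{u}}
\def\Tr{\operatorname{Tr}}
\def\Res{\operatorname{Res}}
\def\Sym{\operatorname{Sym}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Traces of intertwiners for quantum groups and elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the traces of products of intertwining operators between Verma modules over the quantum affine algebra of $\mathfrak{sl}_n$, for every $n$, any number of operators, and generic level and highest weight. The answer is an integral of a product of elliptic gamma functions and two elliptic weight functions. One of its two nomes is the parameter of the trace, and the other is determined by the level. For $\mathfrak{sl}_2$ we deduce that the trace function of any collection of finite dimensional evaluation modules is, up to normalization, the elliptic hypergeometric function of Felder and Varchenko. This was conjectured by Etingof, Schiffmann and Varchenko, and was previously proved by Sun for one operator with values in the three-dimensional module.
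\end{abstract}

\section{Introduction}

Traces of products of intertwiners for a quantum affine algebra are $q$-analogues of conformal blocks on a torus. Extending \cite{EV}, Etingof, Schiffmann and Varchenko \cite{ESV} showed that these traces satisfy the Macdonald-Ruijsenaars and qKZB equations and the duals of both. Detailed proofs were given by Sun \cite{S2}. The traces are defined as formal series, and these results do not evaluate them.

For $\mathfrak{sl}_2$, the qKZB equations and their duals also have a solution given by an explicit integral, the elliptic hypergeometric function of \cite{FTV,FV}. It was conjectured in \cite{EV,ESV} that this function is the trace, up to normalization. The authors of \cite{ESV} also expected integral representations in higher rank. The conjecture was checked in the trigonometric and classical limits. Sun \cite{S1} proved it for a single intertwiner with values in the three-dimensional module, using free fields. The first cases of the affine Macdonald conjectures were derived from his theorem in \cite{RSV}. To our knowledge, no other case of the conjecture has been published.

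In this paper we obtain an integral formula for the traces for all $\mathfrak{sl}_n$ (Theorem \ref{main}), and we prove the conjecture for any number of points and all integral highest weights (Theorem \ref{conj}). The formula is written for tensor products of vector representations. It holds at all values of the spectral parameters, so it gives the trace for every tensor product of irreducible finite dimensional modules. We do not treat other types of Lie algebras, or traces twisted by a diagram automorphism.

The proof uses no free fields. We first show that cyclicity and commutation with the R-matrix determine the trace up to a scalar series. Then we check that the integral has both properties. Here each term of the integrand is integrated over its own torus, and the radii of the allowed tori form a convex set in logarithmic coordinates. This replaces the usual deformations of contours. Finally, we find the scalar by fusing $n$ vector representations into the trivial one.

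Section 2 fixes notation. In Section 3 we define the trace functions and prove the uniqueness theorem. Section 4 is devoted to weight functions and integrals. The integral formula is proved in Section 5, and the conjecture in Section 6.

Several ingredients come from earlier work. Weight functions and hypergeometric solutions of the qKZ equation are due to Tarasov and Varchenko \cite{TV}, and Proposition \ref{trig} is an $\mathfrak{sl}_n$ version of their results. Elliptic weight functions for $\mathfrak{sl}_n$ were constructed in \cite{Ko,RTV}. The shift of variables in Proposition \ref{shift} is the one used in \cite{FTV}. Konno \cite{Ko} obtained formal integrals of the same shape as ours from level one modules over an elliptic algebra. The residue recursion in Section 5.4 is analogous to the annihilation pole relation for form factors \cite{Sm}.

\section{Notations}

\subsection{The quantum affine algebra}

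Let $n\ge 2$, and let $q$ be transcendental with $0<|q|<1$. The coefficients of our series are rational in $q$, so the identities between them do not depend on this choice. Let $\U=U_q(\widetilde{\mathfrak{sl}}_n)$, with generators $e_i,f_i$ ($0\le i<n$) and $q^h$, and with
$$\Delta(e_i)=e_i\otimes 1+q^{-h_i}\otimes e_i,\qquad \Delta(f_i)=f_i\otimes q^{h_i}+1\otimes f_i .$$
This is the Hopf algebra of \cite{ESV}, with $e_i=E_iq^{-h_i}$ and $f_i=q^{h_i}F_i$. We write $\alpha_i$ for the simple roots, $\delta=\sum\alpha_i$, $Q_+=\sum\Z_{\ge0}\alpha_i$, and $\rho$ for the affine Weyl vector.

We use the homogeneous gradation. Thus, for a finite dimensional module $V$ (always of type 1), the module $V(z)$ is obtained by rescaling $e_0$ by $z$ and $f_0$ by $z^{-1}$, and $z$ has weight $\delta$.

There are two sets of variables, $x=(x_0,\dots,x_{n-1})$ and $y=(y_0,\dots,y_{n-1})$. For $\beta=\sum b_i\alpha_i$ we put $x^\beta=\prod x_i^{b_i}$, and we set
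$$s=x^\delta,\qquad p=y^\delta .$$

\subsection{Cuts}

Let $\bV(z)=V_1(z_1)\otimes\dots\otimes V_N(z_N)$. By a \emph{matrix} we mean an operator on the zero weight space $\bV[0]$ whose entries are series in $z,x,y$, homogeneous of degree zero in $z$. We use two coefficient rings. The first is $\cA=\C[z^{\pm1}][[x,y]]$. The second, $\cS$, consists of the power series in $y$ over the ring $\C[[x,z_1/z_2,\dots,z_{N-1}/z_N]]$ localized at the monomials.

A \emph{cut} is a decomposition $A=\{1,\dots,k\}$, $B=\{k+1,\dots,N\}$, where $1\le k\le N$. The same letters denote the corresponding tensor products. Let $\nu_A,\nu_B$ be the weights in $A$ and $B$, and let $T$ be the operator $(\nu_A,\nu_B)$.

A matrix unit multiplied by a monomial in $z$ changes the affine weight of $A$ by an element $\beta$ of the affine root lattice, which we call its \emph{$A$-weight}. Let $\sigma_x$ be the operation which multiplies such a monomial by $x^\beta$. It is the substitution $z_c\mapsto sz_c$ for $c\in A$, followed by a diagonal conjugation. Hence it is multiplicative on matrices over $\cS$.

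A matrix of $A$-weight zero is called \emph{neutral}. If the weight spaces of the $V_c$ are one-dimensional, then a matrix which is neutral for every cut is diagonal and independent of $z$.

\subsection{R-matrices}

The vector representation $V$ has a basis $v_0,\dots,v_{n-1}$ with weights $\epsilon_i$, where $(\epsilon_i,\epsilon_j)=\delta_{ij}-1/n$. The action is given by $f_iv_{i-1}=v_i$ and $e_iv_i=v_{i-1}$ for $i>0$, and by $f_0v_{n-1}=v_0$ and $e_0v_0=v_{n-1}$.

Let $P_+$ and $P_-$ be the complementary projectors in $V\otimes V$ onto
$$\langle v_i\otimes v_i,\ v_i\otimes v_j+qv_j\otimes v_i\ (i<j)\rangle\quad\text{and}\quad\langle qv_i\otimes v_j-v_j\otimes v_i\ (i<j)\rangle .$$
They are symmetric matrices. The operator
$$\check R(\zeta)=P_++\frac{q^2\zeta-1}{q^2-\zeta}P_-,\qquad \zeta=z_1/z_2,$$
is an intertwiner $V(z_1)\otimes V(z_2)\to V(z_2)\otimes V(z_1)$. If all $V_c=V$ and $z'$ is a reordering of $z$, products of such operators give an intertwiner $\check R_{z'z}:\bV(z)\to\bV(z')$.

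Let $\cR=q^T(1+\cdots)$ be the universal R-matrix. Its first component raises weights, and $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$. On $V(z_1)\otimes V(z_2)$ it acts as follows \cite{FR}, where $P$ is the flip:
\begin{equation}\label{univ}
\begin{gathered}
\cR=q^{1-1/n}\exp\Big(\sum_{m\ge1}\kappa_m\zeta^m\Big)P\check R(\zeta),\\
\kappa_m=\frac{(q^m-q^{-m})(q^{(n-1)m}-q^{-(n-1)m})}{m(q^{nm}-q^{-nm})}.
\end{gathered}
\end{equation}
For a cut, let $R_{AB}$ be $\cR_{AB}$ with the scalar factors in \eqref{univ} omitted, and put $r_k=(1-1/n)k(N-k)$. For a matrix $X$ put $X^*(z)=X(z^{-1})^t$. Then
\begin{equation}\label{star}
\cR_{AB}^*=\cR_{BA},\quad R_{AB}^*=R_{AB}^{-1},\quad \check R_{zz'}^*=\check R_{z'z},\quad(\sigma_xX)^*=\sigma_x^{-1}(X^*).
\end{equation}

\subsection{Special functions}

We put $(u;s)=\prod_{j\ge0}(1-us^j)$, $\theta_s(u)=(u;s)(s/u;s)$, and
$$\Gamma(u)=\prod_{i,j\ge0}\frac{1-s^{i+1}p^{j+1}/u}{1-s^ip^ju},\qquad C=\frac{(s;s)(p;p)}{\Gamma(q^2)} .$$
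We will use without comment the identities $\theta_s(su)=\theta_s(1/u)=-u^{-1}\theta_s(u)$ and
$$\Gamma(pu)=\theta_s(u)\Gamma(u),\qquad\Gamma(su)=\theta_p(u)\Gamma(u),\qquad\Gamma(u)\Gamma(sp/u)=1 .$$
The sign $\oint$ denotes the average over a torus $\{|t_a|=\mathrm{const}_a\}$.

\section{Traces of intertwiners}

\subsection{Intertwiners}

Let $M_\mu$ be the Verma module with generic highest weight $\mu-\rho$, and set $y_i=q^{-2(\mu,\alpha_i)}$. Thus $p=q^{-2(\ell+n)}$, where $\ell$ is the level. We identify $M_\mu$ with the algebra $\U^-=\bigoplus_{\beta\in Q_+}\U^-_\beta$ generated by the $f_i$. If $v$ is a vector of weight $\nu$ in a finite dimensional module $V_1$, there is a unique intertwiner $\Phi^v:M_\mu\to M_{\mu-\nu}\widehat\otimes V_1(z_1)$ such that $\Phi^v(1)=\sum\phi_\beta$, with $\phi_\beta\in \U^-_\beta\otimes V_1(z_1)$ and $\phi_0=1\otimes v$ \cite{FR}.

\begin{lem}\label{div}
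The vector $\phi_\beta$ is a power series in $y$ divisible by $y^\beta$.
\end{lem}

\begin{proof}
Let $\lambda_i=(\mu-\nu-\rho,\alpha_i)$. On $M_{\mu-\nu}$ the generator $e_i$ acts as $q^{\lambda_i}\partial_i+q^{-\lambda_i}\partial_i'$. Here the operators $\partial_i,\partial_i'$ are independent of $\mu$, and $\bigcap\ker\partial_i=\C$. The equation $\Delta(e_i)\Phi^v(1)=0$ reads
$$(\partial_i+q^{-2\lambda_i}\partial_i')\phi_\beta=-q^{-2\lambda_i+(\alpha_i,\beta-\alpha_i)}(1\otimes e_i)\phi_{\beta-\alpha_i},$$
and $q^{-2\lambda_i}$ is a constant multiple of $y_i$. For $\beta\neq0$ the left hand sides define a map which is injective at $y=0$. It therefore has a left inverse over $\C[[y]]$, and the lemma follows by induction on $\beta$.
\end{proof}

\subsection{Trace functions}

Let $x^D$ act on $\U^-_\beta$ by $x^\beta$. For homogeneous vectors $w_c\in V_c$ of total weight zero, set
$$\Psi(z;x,y)\,w_1\otimes\dots\otimes w_N=\frac{\Tr_{M_\mu}(\Phi^{w_1}\cdots\Phi^{w_N}x^D)}{\Tr_{M_\mu}(x^D)} .$$
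This is the trace function of \cite{ESV}, multiplied by the Weyl denominator, with its exponential prefactor removed. The operators $\Delta(f_i)$ do not depend on $\mu$, so Lemma \ref{div} shows that $\Psi$ is a matrix over $\cA$.

The matrix $\cJ(y)=\Psi(z;0,y)$ is the fusion operator. Its $A$-weights lie in $-Q_+$, and the part of it which is neutral for all cuts is $1$. For every cut it satisfies the ABRR equation \cite{ABRR,ESV}, which in this setting is the qKZ equation of \cite{FR}:
\begin{equation}\label{abrr}
\cR_{BA}\,\sigma_y(\cJ)=\cJ\, q^T .
\end{equation}

Let $\Theta(z;x,y)$ be the trace function of a single intertwiner with values in the module $\bV(z)$. Since $\Phi^{w_1}\cdots\Phi^{w_N}=\Phi^{\cJ(w_1\otimes\dots\otimes w_N)}$, we have
$$\Psi=\Theta\cJ,\qquad \Theta(z;0,y)=1 .$$
By uniqueness of intertwiners, $\Theta$ commutes with homomorphisms of finite dimensional modules. In particular it passes to subquotients.

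\subsection{A uniqueness theorem}

From here until the end of Section 5, all $V_c$ are equal to $V$ and $n$ divides $N$. The space $\bV[0]$ has the basis $v_I$, where $I=(i_1,\dots,i_N)$ and $\sum\epsilon_{i_c}=0$.

Given a cut, let $z^\flat=(z_{k+1},\dots,z_N,z_1,\dots,z_k)$, and define $I^\flat$ in the same way. Define $y_J$ by $y_J^\alpha=y^\alpha q^{-2(\alpha,\nu_A(J))}$, and put
$$X^\flat_{IJ}(z;x,y)=X_{I^\flat J^\flat}(z^\flat;x,y_J).$$
We call $X$ \emph{cyclic} if $X=\sigma_x(X^\flat)$ for every cut, coefficient by coefficient.

The matrix $\Psi$ is cyclic. Indeed, consider the part of the trace in which the intertwiners of $B$ map $\U^-_\beta$ to $\U^-_{\beta'}$ and those of $A$ map it back. It has $A$-weight $\beta-\beta'$. It enters $\Psi$ with the factor $x^\beta$, and it enters $\Psi^\flat$ with the factor $x^{\beta'}$.

\begin{theo}\label{uniq}
Let $X$ be a matrix over $\cA$ such that $\check R_{z'z}X(z)=X(z')\check R_{z'z}$ for all reorderings $z'$, and such that $X\cJ$ is cyclic. Then $X=c\,\Theta$ for a scalar $c\in\C[[x,p]]$.
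\end{theo}

\begin{proof}
The solutions form a $\C[[x,p]]$-module, which contains $\Theta=1+\cdots$. So it is enough to show that the part $X_0$ of lowest total degree in $(x,y)$ of a nonzero solution is a scalar polynomial in $x$ and $p$. Note that $X_0$ is also the lowest part of $X\cJ$.

Let $E_{IJ}$ be the matrix unit which maps $v_J$ to $v_I$. To a monomial $z^eE_{IJ}$ attach the vector $\eta$ with $\eta_c=ne_c+j_c-i_c$. Then $\eta_1+\dots+\eta_k$ is the height of its $A$-weight, and $\sum_c\eta_c=0$. If this monomial occurs in $X_0$, cyclicity produces a monomial of $X\cJ$ whose degree is lower by $\eta_1+\dots+\eta_k$. Hence $\eta_1+\dots+\eta_k\le0$ for all $k$.

For a real vector $l$ with distinct coordinates, let $\deg_l$ be the maximum of $\sum l_c\eta_c$ over the monomials of $X_0$. We have shown that $\deg_l\le0$ when $l$ is decreasing.

The monomials of $(q^2-\zeta)P\check R(\zeta)$ have $\eta=(j,-j)$ with $0\le j\le n$, and its parts with $j=0$ and $j=n$ are invertible diagonal matrices. Comparing highest terms in the commutation relation for an adjacent transposition, we see that $\deg_l$ is symmetric in $l$. Therefore $\deg_l\le0$ for all $l$, which forces $\eta=0$ for every monomial. So $X_0$ is diagonal and independent of $z$. Since it commutes with all $\check R_{z'z}$, it is a scalar.

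Finally, if $y^\gamma$ occurs in $X_0$, cyclicity for $k=1$ gives $q^{2(\gamma,\epsilon_j)}=1$ for all $j$. Thus $\gamma\in\Z\delta$.
\end{proof}

\section{Weight functions and hypergeometric integrals}

\subsection{Weight functions}

Given $I$, attach to each $c$ a \emph{strand} of variables $t_c^0=z_c,\ t_c^1,\dots,t_c^{i_c}$. The superscript of a variable $a$ is its \emph{colour} $\langle a\rangle$. The number of variables of each colour is independent of $I$. Let $t$ be the set of variables of positive colour, and let $L$ be their number. Two variables are \emph{adjacent} if their colours differ by one. We write $a\prec b$ if the strand of $a$ precedes the strand of $b$. Put
$$g(a,b)=\begin{cases}\theta_s(qb/a),&\langle b\rangle=\langle a\rangle+1,\\ q\,\theta_s(q^{-1}a/b),&\langle a\rangle=\langle b\rangle+1,\\ \theta_s(q^{-2}b/a)/\theta_s(b/a),&\langle a\rangle=\langle b\rangle>0,\end{cases}$$
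and $g(a,b)=1$ otherwise. Define
$$U_I(t,z;x)=\prod_{c=1}^N\prod_{l=1}^{i_c}\theta_s(X_{c,l}\,t_c^l/t_c^{l-1})\prod_{a\prec b}g(a,b),$$
where
$$X_{c,l}=x^\alpha q^{2(\alpha,\,\epsilon_{i_{c+1}}+\dots+\epsilon_{i_N})-1},\qquad \alpha=\epsilon_{l-1}-\epsilon_{i_c}=\alpha_l+\dots+\alpha_{i_c}.$$
The \emph{weight function} $W_I$ is the sum of the images of $U_I$ under all colour preserving permutations of $t$. We call the summands its \emph{terms}; each term has its own strands. The poles at $a=b$ cancel in the sum, and the Taylor coefficients of $W_I$ in $x$ are Laurent polynomials. Let $W(z;x)=\sum_IW_Iv_I$.

\begin{lem}\label{exch}
We have $W(z';x)=\mathbb R_{z'z}(x)W(z;x)$, where $\mathbb R_{z'z}(x)$ is a matrix over $\C(z)[[x]]$ and $\mathbb R_{z'z}(0)=\check R_{z'z}$.
\end{lem}

\begin{proof}
After rescaling the variables by powers of $q$, the $W_I$ are the elliptic weight functions of \cite{RTV} with $h=q^{-2}$, up to a common monomial and factors independent of $t$. By the exchange property proved there (see also \cite{Ko}), their span over the meromorphic functions of $z,x$ does not change when $z$ is reordered. This gives the matrix $\mathbb R_{z'z}$.

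The $W_I$ are linearly independent at $x=0$. To see this, evaluate them at the points $t_c^l=q^lz_c$ built from the various $J$. A term vanishes at such a point if it places some $t_c^{l+1}$ on an earlier strand than $t_c^l$. Hence the matrix of values is triangular, with one nonzero term in each diagonal entry. It follows that $\mathbb R_{z'z}$ has entries in $\C(z)[[x]]$.

It remains to compute it at $x=0$, and it suffices to consider two consecutive strands. We must show that their contribution $\phi(z_1,z_2)\in V\otimes V$ has the following property: both $P_+\phi$ and $P_-\phi/(q^2z_2-z_1)$ are symmetric in $z_1,z_2$. We use induction on the shorter of the two lengths. If it is zero, then $\phi$ is $v_0\otimes v_0$ or
$$(1-qb/z_1)\,v_0\otimes v_j+(q-b/z_2)\,v_j\otimes v_0,$$
and the property is immediate. Increasing both lengths by one replaces $\phi$ by
$$\Sym_{b_1,b_2}\ (1-qb_2/z_1)(q-b_1/z_2)\,\frac{b_1-q^{-2}b_2}{b_1-b_2}\,\phi(b_1,b_2).$$
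This operation is linear over symmetric functions of $b_1,b_2$. It takes $1$ to a function symmetric in $z$, and it takes $q^2b_2-b_1$ to $q^2z_2-z_1$ times such a function.
\end{proof}

\begin{lem}\label{quasi}
Fix a cut. Let $S$ be a set of variables whose elements of colour $0$ are $z_1,\dots,z_k$, and let $\beta$ be the sum of $\alpha_{\langle a\rangle}$ over its other elements. Let $m_S$ be the product, over adjacent pairs $a\in S$, $b\notin S$, of $-sb/a$ if $\langle a\rangle>\langle b\rangle$ and of $-b/a$ otherwise. If all the variables in $S$ are divided by $s$, then every term of $W_I$ is divided by
$$m_S\;x^{k\epsilon_0-\beta-\nu_A(I)}\,q^{r_k-(\nu_A(I),\nu_B(I))}.$$
\end{lem}

\begin{proof}
Put $\tau_c=\sum_{c'>c}\epsilon_{i_{c'}}-\sum_{c'<c}\epsilon_{i_{c'}}$. Since the total weight is zero, $X_{c,l}=x^\alpha q^{(\alpha,\tau_c)}$. Set $X_{c,i_c+1}=1$. Quasi-periodicity of $\theta_s$ gives $m_S$ times one constant for each variable of $S$. For a variable of colour $l>0$ on strand $c$, the constant is
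$$X_{c,l+1}X_{c,l}^{-1}q^{(\alpha_l,\tau_c)}=x_l^{-1}.$$
For $z_c$ it is $x^{\epsilon_0-\epsilon_{i_c}}q^{(1-1/n)(N+1-2c)-(\epsilon_{i_c},\tau_c)}$. The product of these constants is as stated.
\end{proof}

\subsection{The integrals}

The phase function is the following product over ordered pairs of variables:
$$\Omega=\prod_{a,b\ \mathrm{adjacent}}\Gamma(qa/b)\prod_{\substack{a\ne b\\ \langle a\rangle=\langle b\rangle>0}}\frac{\Gamma(q^{-2}a/b)}{\Gamma(a/b)} .$$
For two reorderings $z',z''$ of $z$, define a matrix $u_{z'z''}(x,y)$ by
\begin{equation}\label{defu}
(u_{z'z''})_{IJ}=C^L\sum_{U}\oint\Omega\;U(t,z';x)\;U_J(t^{-1},z''^{-1};y),
\end{equation}
where $U$ runs over the terms of $W_I$. The last factor has nome $p$. We write $u(z;x,y)$, or just $u(x,y)$, for $u_{zz}(x,y)$.

The tori are chosen as follows. Let $\Gamma(w)$, with $w=qa/b$ or $w=q^{-2}a/b$, be a factor in the numerator of $\Omega$. If $b\prec a$ for $U$, then $U$ contains $\theta_s(w)$ up to a monomial, and this multiplies the argument $w$ by $p$. If $a\prec b$ for $U_J$, the argument is multiplied by $s$ in the same way. The denominators of $U$ and $U_J$ cancel against $1/(\Gamma(a/b)\Gamma(b/a))=\theta_s(a/b)\theta_p(b/a)$. So each integrand is a holomorphic function times a product of gamma functions of monomials.

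We call a torus \emph{admissible} if all these monomials have modulus less than $1$ on it, and we integrate each term over an admissible torus. Admissibility is a system of linear inequalities in the logarithms of $|t|,|z|,|s|,|p|$, so it defines a convex set. Consequently the integral is independent of the choice of torus, and it is holomorphic on the connected domain where an admissible torus exists.

There are two obvious choices. Give each variable the modulus of the point $z_c$ on its strand.
\begin{itemize}
\item[(a)] With the strands of $U$, this torus is admissible, whatever the last factor is, provided that $|z'_c|<|q^2z'_{c+1}|$, $|s|<1$, and $p$ is small.
\item[(b)] With the strands of $U_J$, it is admissible for every $U$, provided that $|z''_{c+1}|<|q^2z''_c|$, $|p|<1$, and $s$ is small.
\end{itemize}
In particular, if $|z_{c+1}|<|q^2z_c|$, $|sz_1|<|q^2z_N|$ and $|p|<1$, then
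\begin{equation}\label{onetorus}
u_{IJ}(z;x,y)=C^L\oint_{|t_c^l|=|z_c|}\Omega\;W_I(t,z;x)\,U_J(t^{-1},z^{-1};y).
\end{equation}
Likewise, in case (a), renaming the variables turns \eqref{defu} into a single integral of $\Omega\,U_I\,W_J$.

\begin{prop}\label{basic}
The matrix $u(x,y)$ has entries in $\cA$, and $u(x,y)^*=u(y,x)$. The matrices $u_{zz''}$ have entries in $\cS$. As series with coefficients rational in $z$,
\begin{equation}\label{uexch}
u_{z'z''}(x,y)=\mathbb R_{z'z''}(x)\,u(z'';x,y)=u(z';x,y)\,\mathbb R_{z''z'}(y)^* .
\end{equation}
\end{prop}

\begin{proof}
A Taylor coefficient in $(x,y)$ of an integrand is a Laurent polynomial divided by factors $1-q^ja/b$. Taking residues in one variable at a time shows that its integral is rational in $z$. By convexity, this integral is holomorphic on the logarithmic convex hull of the regions (a) and (b). For $z'=z''$ the hull is all of $(\C^*)^N$, so we get a Laurent polynomial. The substitution $t\mapsto t^{-1}$ gives the symmetry.

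By Lemma \ref{exch}, the first equality in \eqref{uexch} holds in the region (b), and the outer members agree in the region (a). Both statements extend to the hull.

In $\Omega\,U_I$, an adjacent pair $a\prec b$ contributes
\begin{equation}\label{cross}
\frac{\Gamma(qa/b)}{\Gamma(sq^{-1}a/b)},\quad\text{multiplied by $-a/b$ if $\langle a\rangle>\langle b\rangle$}.
\end{equation}
A pair $a\prec b$ of equal positive colours contributes
$$\frac{\Gamma(q^{-2}a/b)\,\Gamma(sa/b)}{\Gamma(a/b)\,\Gamma(sq^2a/b)}.$$
Each Taylor coefficient in $p$ of these functions becomes holomorphic at $a/b=0$, $s=0$ after multiplication by a power of $a/b$. Using the torus (a), we conclude that $u_{zz''}$ has entries in $\cS$.
\end{proof}

\subsection{The shift identity}

For a cut, put $\widetilde u_{IJ}(x,y)=u_{zz^\flat}(x,y_J)_{IJ^\flat}$.

\begin{prop}\label{shift}
We have $u=q^{T-r_k}\sigma_x(\widetilde u)$ as matrices over $\cS$.
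\end{prop}

\begin{proof}
Let $S$ be the union of the first $k$ strands of $U_J$. In $\Omega\,U_J(t^{-1},z^{-1};y)$, an adjacent pair $a\in S$, $b\notin S$ contributes $\Gamma(qb/a)\Gamma(sqa/b)$, multiplied by $-b/a$ if $\langle a\rangle>\langle b\rangle$. A pair of equal positive colours contributes
$$\frac{\Gamma(q^{-2}b/a)\,\Gamma(sq^{-2}a/b)}{\Gamma(b/a)\,\Gamma(sa/b)} .$$
Replacing $a$ by $a/s$ exchanges the roles of $a$ and $b$ in these gamma functions. The factors within the strands do not change. They are also the factors of $U_{J^\flat}$ at the parameter $y_J$, because $\nu_A(J)+\nu_B(J)=0$. So dividing the variables of $S$ by $s$ turns this product into
$$m_S\,\Omega\,U_{J^\flat}(t^{-1},(z^\flat)^{-1};y_J).$$
By Lemma \ref{quasi}, with $k\epsilon_0-\beta=\nu_A(J)$, the same substitution multiplies each term of $W_I$ by
$$m_S^{-1}\,x^{\nu_A(I)-\nu_A(J)}\,q^{(\nu_A(I),\nu_B(I))-r_k}.$$
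It takes the list of arguments of the gamma functions to the new list, so it takes admissible tori to admissible tori. Hence $\sigma_x^{-1}(u)=q^{T-r_k}\widetilde u$ when $s\neq0$ is fixed and the ratios $z_c/z_{c+1}$, and then $p$, are small enough. Expanding both sides gives the proposition.
\end{proof}

\section{The integral formula}

\subsection{The formula}

Let $d(x)$ be the diagonal matrix with entries
$$d_I(x)=\prod_{c=1}^N\prod_{l=1}^{i_c}(qX_{c,l};s)\,(sq/X_{c,l};s).$$
Put $\pi_m=(sp)^m/((1-s^m)(1-p^m))$, and define two scalar factors:
\begin{align*}
\xi(z;p)&=\exp\Big(-\sum_{m\ge1}\frac{\kappa_mp^m}{1-p^m}\sum_{c<c'}(z_{c'}/z_c)^m\Big),\\
\Xi(z)&=\exp\Big(-\sum_{m\ge1}\kappa_m\pi_m\sum_{c,c'=1}^N(z_{c'}/z_c)^m\Big).
\end{align*}

\begin{theo}[Integral formula]\label{main}
For all $n\ge2$ and all $N$ divisible by $n$,
\begin{equation}\label{main1}
\cJ(x)^*\,\Psi(z;x,y)=\xi(z^{-1};s)\,\xi(z;p)\,\Xi(z)\ d(x)^{-1}\,u(z;x,y)\,d(y)^{-1},
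\end{equation}
where $u$ is the integral \eqref{onetorus}. Moreover,
\begin{equation}\label{main2}
\Theta(z;x,y)=\Xi(z)\;u(z;x,0)^{-1}\,u(z;x,y)\,u(z;0,y)^{-1}.
\end{equation}
\end{theo}

\begin{cor}
Let $V'$ be a tensor product of irreducible finite dimensional modules with $V'[0]\ne0$. Then $V'$ is a subquotient of some $\bV(z)$, and its trace function $\Theta$ is the operator induced by the right hand side of \eqref{main2}. In particular, it converges for small $x$ and $y$.
\end{cor}

Indeed, every irreducible module is a subquotient of a product of vector representations \cite{CP}. Formula \eqref{main2} is an identity over $\cA$, so it may be specialized at any $z\in(\C^*)^N$. Admissible tori for $u$ exist at every such point when $s$ and $p$ are small.

\subsection{The trigonometric limit}

\begin{prop}\label{trig}
Put $K=\xi(z^{-1};s)\,u(x,0)$. Then, for every cut,
\begin{equation}\label{Keq}
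K\,\sigma_x(\cR_{AB})=q^T\sigma_x(K).
\end{equation}
Furthermore, $K=d(x)\cJ(x)^*$ and $\xi(z;p)\,u(0,y)=\cJ(y)d(y)$. In particular $u(0,0)=1$.
\end{prop}

\begin{proof}
By \eqref{uexch} and \eqref{star}, we have $\widetilde u(x,0)=u(x,0)R_{AB}^{-1}$. So Proposition \ref{shift} gives
$$u(x,0)\,q^{r_k}\sigma_x(R_{AB})=q^T\sigma_x(u(x,0)).$$
The factor $\xi(z^{-1};s)$ supplies the exponentials in \eqref{univ}, and we get \eqref{Keq}.

By \eqref{abrr} and \eqref{star}, the matrix $\cJ(x)^*$ also satisfies \eqref{Keq}. Hence $Z=K(\cJ(x)^*)^{-1}$ satisfies $Zq^T=q^T\sigma_x(Z)$. The coefficient in $Z$ of a monomial of $A$-weight $\beta\ne0$ is thus annihilated by $1-q^jx^\beta$ for some $j$, and so it is zero. Therefore $Z$ is diagonal and independent of $z$. The entry $Z_{II}$ is the limit of $u_{II}(x,0)$ as all $z_c/z_{c+1}\to0$.

We compute this limit on the torus (a), where the integrand is
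$$C^L\,\Omega\,U_I(t,z;x)\,W_I(t^{-1},z^{-1};0)\quad\text{at } p=0 .$$
By \eqref{cross}, the factors of $\Omega\,U_I$ which join different strands are asymptotic to $\prod(-a/b)$, taken over the adjacent pairs $a\prec b$ with $\langle a\rangle>\langle b\rangle$. A term of $W_I(t^{-1},z^{-1};0)$ compensates this decay only if it puts none of these pairs on one strand. Such a term places on its strand $c$ only variables $t^l_{c'}$ with $c'\ge c$, so it corresponds to the identity permutation. For this term, the product of all the factors which join different strands tends to $1$.

What remains is a product of integrals over the variables $\zeta=t_c^l/t_c^{l-1}$. Each of them is
$$(s;s)(q^2;s)\oint_{|\zeta|=1}\frac{\theta_s(X\zeta)}{(q\zeta;s)(q/\zeta;s)}=(qX;s)(sq/X;s),\qquad X=X_{c,l}.$$
For large $X$ this follows by summing the residues at $\zeta=qs^j$ with the $q$-binomial theorem, and both sides are holomorphic in $X\ne0$. Thus $Z=d(x)$. Applying $*$ gives the formula for $u(0,y)$.
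\end{proof}

By this proposition, \eqref{main1} and \eqref{main2} are equivalent.

\subsection{The formula up to a scalar}

Let $\widehat\Theta$ be the right hand side of \eqref{main2}. We check that it satisfies the hypotheses of Theorem \ref{uniq}. It has entries in $\cA$. The factor $\Xi$ is symmetric in $z$, so \eqref{uexch}, used at $(x,y)$, $(x,0)$ and $(0,y)$, gives $\check R_{z'z}\widehat\Theta(z)=\widehat\Theta(z')\check R_{z'z}$.

By Proposition \ref{trig},
$$\widehat\Theta\cJ=\xi(z;p)\,\Xi(z)\,H\,d(y)^{-1},\qquad H=u(x,0)^{-1}u(x,y).$$
By \eqref{uexch}, the matrix $\widetilde u$ differs from $u^\flat$ by a left factor independent of $y$. Hence $\widetilde u(x,y)=\widetilde u(x,0)H^\flat$. The matrix $\widetilde u(x,0)=u(x,0)R_{AB}^{-1}$ is invertible over $\C[[x,z_1/z_2,\dots,z_{N-1}/z_N]]$, by Proposition \ref{trig}. So $H^\flat$ has entries in $\cS$, and Proposition \ref{shift} gives
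$$H=\sigma_x(\widetilde u(x,0))^{-1}\sigma_x(\widetilde u(x,y))=\sigma_x(H^\flat).$$
We have $d(y)^\flat=d(y)$, since rotation preserves the parameters of each strand. The product $\xi(z;p)\Xi(z)$ lies in $\cS$. It depends on $z$ only through the sums $\sum_{c<c'}\big((z_{c'}/z_c)^m+(sz_c/z_{c'})^m\big)$, which are cyclic. Thus $\widehat\Theta\cJ$ is cyclic.

We conclude that $\widehat\Theta=c_N\Theta$ with $c_N\in\C[[x,p]]$. Both matrices are $1$ at $x=0$, so $c_N|_{x=0}=1$. By \eqref{uexch}, for every reordering $z'$,
\begin{equation}\label{fact}
\begin{gathered}
\Xi\,u_{z'z}(x,y)=c_N\,u_{z'z}(x,0)\,\Theta(z)\,u(z;0,y),\\
u_{z'z}(x,0)=u(z';x,0)\,\check R_{z'z}.
\end{gathered}
\end{equation}

\subsection{The scalar}

We prove that $c_N=1$ by induction on $N$; the case $N=0$ is trivial. In this subsection a prime on a matrix or an index refers to the $N-n$ points $z_{n+1},\dots,z_N$.

Let $\bar z=(z_N,\dots,z_1)$. Let $u^\vee$ be the matrix $u_{\bar zz}$, with rows labelled so that $i_c$ is the length of the strand at $z_c$. By \eqref{fact}, its Taylor coefficients have at most simple poles, and these lie at $z_c=q^2z_{c'}$ with $c<c'$. Write $\Res$ for multiplication by $\prod_{k<n}(1-q^2z_{k+1}/z_k)$ followed by restriction to the locus $z_{k+1}=q^{-2}z_k$ ($1\le k<n$). This can be done one $k$ at a time.

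For each $k<n$, the product $\check R_{\bar zz}$ can be written with $\check R(z_k/z_{k+1})$ as its rightmost factor, and the residue of this factor is proportional to $P_-$. Hence $\Res u^\vee(x,0)$ factors through $\varepsilon\otimes1$. Here $\varepsilon$ is the homomorphism of $V(z_1)\otimes\dots\otimes V(z_n)$ onto the $n$-th quantum exterior power, which is the trivial module. We normalize it by $\varepsilon(v_0\otimes\dots\otimes v_{n-1})=1$.

\begin{lem}\label{res}
Let $I=(0,1,\dots,n-1,I')$ and $J=(0,1,\dots,n-1,J')$. Then
$$\Res\,(\Xi\,u^\vee_{IJ})=\varphi(x)\,\psi(y)\,\Xi'\,u^{\vee\prime}_{I'J'} ,$$
where $\varphi$ and $\psi$ are invertible series over $\C(z)$ which are independent of $I'$ and $J'$.
\end{lem}

\begin{proof}
Put $G(\zeta)=q\Gamma(q\zeta)/\Gamma(q^{-1}\zeta)$. Suppose that, in both weight functions, $a$ lies on the strand at $z_c$ and $b$ lies on a strand at some $z_{c'}$ with $c'>c$. Then the total contribution of this pair to the integrand is $G(b/a)$ if they are adjacent. It is $1/(G(qb/a)G(q^{-1}b/a))$ if they have the same positive colour.

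Now specialize the strand at $z_j$, $2\le j\le n$, to $t_j^l=q^lz_j$ for $l<j$. Its contributions with a later variable $b$ telescope to
\begin{equation}\label{tele}
G(b/t_j^{j-1})\ \text{ if }\langle b\rangle=j,\qquad G(q^{-j}b/z_j)^{-1}\ \text{ if }\langle b\rangle=j-1,
\end{equation}
to $G(b/qz_j)$ if $\langle b\rangle=0$, and to $1$ otherwise.

We claim that after $k-1$ residues the first $k$ strands are specialized in this way, and that, up to a prefactor, we are left with the integral built from the remaining strands, with the extra factor $\prod_{\langle b\rangle=k}G(b/t_k^{k-1})$. This is clear for $k=1$.

To take the next residue, start from the torus (b). Move $z_{k+1}$ towards $q^{-2}z_k$, keeping the later strands much smaller. Write $t^l=t_{k+1}^l$, and consider the $k+1$ arguments
$$w_0=qt^k/t_k^{k-1},\qquad w_l=qt^{l-1}/t^l\quad(1\le l\le k).$$
Their product is $w=q^2z_{k+1}/z_k$. Choose the radii so that all $|w_l|$ are equal. As $w\to1$, the other arguments of the gamma functions stay strictly inside the unit disc. If $f$ is holomorphic near the unit torus, its Laurent expansion shows that
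$$(1-w)\oint\frac{f(w_0,\dots,w_k)}{\prod_l(1-w_l)}\longrightarrow f(1,\dots,1).$$
So the residue is obtained by setting $t^l=q^lz_{k+1}$.

A term of the first weight function contains $\theta_s(q^{-1}b/a)$ whenever $a$ is on its strand at $z_{k+1}$, and $b$ is on another remaining strand and has the next colour. By induction on $l$, only the terms whose strand at $z_{k+1}$ is $t^0,\dots,t^k$ survive. The second factor of \eqref{tele}, for $j=k+1$, now cancels the old extra factor, and the first gives the new one. This proves the claim.

After $n-1$ steps the remaining integral is $u^{\vee\prime}_{I'J'}$, because the removed strands have total weight zero. The prefactor is independent of $I',J'$. We compute it up to invertible functions of $x$ alone or of $y$ alone. The theta functions on the removed strands can be ignored, as can $\lim_{w\to1}(1-w)\Gamma(w)=1/((s;s)(p;p))$. Each factor $\Gamma(qt^l/t^{l-1})=\Gamma(q^2)$ cancels against one factor $C$. There remains
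$$G(q^{-1})^{n-1}\Gamma(1)^{1-n}\prod_{j=2}^n\prod_{c>j}G(z_c/qz_j),$$
where $G(q^{-1})/\Gamma(1)$ stands for $q/\Gamma(q^{-2})$. Up to a power of $q$, this is
$$\chi=\prod_{j=1}^{n-1}\Gamma(q^{-2j})^{-1}\prod_{c>n}\frac{\Gamma(q^{2n-2}z_c/z_1)}{\Gamma(z_c/z_1)} .$$

The part of $\log\Gamma(\zeta)$ divisible by $sp$ is $\sum_m\pi_m(\zeta^m-\zeta^{-m})/m$. Put $Q=q^m$, $\zeta_c=(z_c/z_1)^m$ and $[n]=(Q^n-Q^{-n})/(Q-Q^{-1})$. The coefficient of $\pi_m/m$ in $\log\chi$ is then
$$(Q^{n-1}-Q^{1-n})\Big([n]+\sum_{c>n}(Q^{n-1}\zeta_c+Q^{1-n}\zeta_c^{-1})\Big).$$
Since $m\kappa_m[n]=Q^{n-1}-Q^{1-n}$, this is also the coefficient of $\pi_m/m$ in $\log(\Xi'/\Xi)$. Hence $\chi\,\Xi/\Xi'$ is a function of $x$ times a function of $y$.
\end{proof}

Apply $\Res$ to the first line of \eqref{fact} with $z'=\bar z$, and keep the rows and columns which occur in Lemma \ref{res}. On these rows, $\Res u^\vee(x,0)=\varphi(x)\psi(0)\,u^{\vee\prime}(x,0)(\varepsilon\otimes1)$. Also $(\varepsilon\otimes1)\Theta=\Theta'(\varepsilon\otimes1)$. Therefore
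$$\psi(y)\,\Xi'\,u^{\vee\prime}(x,y)=c_N\,\psi(0)\,u^{\vee\prime}(x,0)\,\Theta'\,Y(y),$$
where $Y(y)$ consists of the chosen columns of $(\varepsilon\otimes1)u(0,y)$. By the induction hypothesis, the left hand side equals $\psi(y)u^{\vee\prime}(x,0)\Theta'u'(0,y)$. So $\psi(y)u'(0,y)=c_N\psi(0)Y(y)$, and $c_N$ is independent of $x$. Since $c_N|_{x=0}=1$, Theorem \ref{main} is proved.

\section{The Felder-Varchenko function}

\subsection{The statement}

Now let $n=2$. Fix positive integers $\Lambda_1,\dots,\Lambda_r$ with $\sum\Lambda_c=2L$, and points $w_1,\dots,w_r$. Let $z$ be the concatenation of the strings
$$(q^{1-\Lambda_c}w_c,\ q^{3-\Lambda_c}w_c,\ \dots,\ q^{\Lambda_c-1}w_c),\qquad c=1,\dots,r,$$
and let $\hat z$ be obtained from $z$ by reversing each string. By the standard fusion procedure, $\check R_{\hat zz}=\iota\varpi$, where $\varpi$ maps $\bV(z)$ onto
$$\bV_\Lambda=V_{\Lambda_1}(w_1)\otimes\dots\otimes V_{\Lambda_r}(w_r)$$
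and $\iota$ embeds $\bV_\Lambda$ in $\bV(\hat z)$. Here $V_\Lambda(w)$ is the irreducible evaluation module of dimension $\Lambda+1$, and this fixes the normalization of $w$. Let $\Psi_\Lambda$, $\Theta_\Lambda$ and $\cJ_\Lambda$ be the matrices of Section 3.2 for $\bV_\Lambda$. The weight basis of $\bV_\Lambda[0]$ is labelled by the $\bm=(m_1,\dots,m_r)$ with $0\le m_c\le\Lambda_c$ and $\sum m_c=L$.

Put $\nu_c=\Lambda_c-2m_c$ and $X_c=x_1q^{\nu_c+2\sum_{c'>c}\nu_{c'}}$. Define
\begin{align*}
\omega_\bm(t,w;x)={}&\sum\ \prod_{c<c'}\ \prod_{a\in S_c,\,b\in S_{c'}}\frac{\theta_s(q^{-2}t_b/t_a)}{\theta_s(t_b/t_a)}\\
&\times\prod_c\prod_{a\in S_c}\theta_s\Big(\frac{X_ct_a}{w_c}\Big)\prod_{c'<c}\theta_s\Big(\frac{q^{\Lambda_{c'}}t_a}{w_{c'}}\Big)\prod_{c'>c}\theta_s\Big(\frac{q^{-\Lambda_{c'}}t_a}{w_{c'}}\Big),
\end{align*}
where the sum is over the decompositions $\{1,\dots,L\}=\bigsqcup S_c$ with $|S_c|=m_c$. Define
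\begin{align*}
\su_{\bm\bm'}(x,y)=\frac{C^L}{L!}\oint&\ \prod_{a,c}\Gamma(q^{\Lambda_c}t_a/w_c)\,\Gamma(q^{\Lambda_c}w_c/t_a)\prod_{a\ne b}\frac{\Gamma(q^{-2}t_a/t_b)}{\Gamma(t_a/t_b)}\\
&\times\omega_\bm(t,w;x)\,\omega_{\bm'}(t^{-1},w^{-1};y).
\end{align*}
As in \cite{FTV,FV}, the $q^{\Lambda_c}$ are first treated as independent variables. The integral is taken over the unit torus when $|q|>1>|q^{\Lambda_c}|$ and $|w_c|=1$, and is then continued analytically.

This is the universal hypergeometric function of Felder and Varchenko in multiplicative notation. Their parameters are given by $q=e^{2\pi i\eta}$, $x_1=e^{2\pi i\lambda}$ and $y_1=e^{-2\pi i\mu}$, and $s,p$ are the nomes of their two moduli. We have removed their prefactor $e^{-\pi i\lambda\mu/2\eta}$, inserted $C^L$, moved the denominators of their weight functions into the phase function, and rescaled the weight functions.

Let $F_\Lambda$ be the renormalized trace function of \cite[Section 4.2]{ESV} for the modules $V_{\Lambda_c}$, with trivial twist and quantum parameter $q^{-1}$. We write it in the homogeneous gradation and remove its exponential prefactor. Its expansion variables are our $x$ and $y$.

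\begin{theo}[The conjecture of Etingof, Schiffmann and Varchenko]\label{conj}
For all $r$ and all $\Lambda_1,\dots,\Lambda_r$,
\begin{equation}\label{conj1}
F_\Lambda=\xi(z^{-1};s)\,\xi(z;p)\,\Xi(z)\ D_1(x)\,\su(x,y)\,D_2(y),
\end{equation}
where $D_1$ and $D_2$ are invertible diagonal matrices independent of $w$. After a constant rescaling of the weight basis,
\begin{equation}\label{conj2}
\Theta_\Lambda=\Xi(z)\ \su(x,0)^{-1}\,\su(x,y)\,\su(0,y)^{-1}\,\su(0,0).
\end{equation}
\end{theo}

\noindent{\bf Example.} The case treated in \cite{S1} is $r=1$, $\Lambda_1=2$. If moreover $x_0=y_0=0$, then $\su$ is proportional to $1+x_1y_1-q^2(x_1+y_1)$, and \eqref{conj2} gives
$$\Theta_\Lambda=1+\frac{(1-q^4)x_1y_1}{(1-q^2x_1)(1-q^2y_1)} .$$
This agrees with the direct computation of the trace in the basis $f_1^j$.

\subsection{Fusion}

Let $I(\bm)$ be the index whose $c$-th block consists of $\Lambda_c-m_c$ zeros followed by $m_c$ ones. The vectors $\varpi(v_{I(\bm)})$ form a weight basis of $\bV_\Lambda[0]$. We need the identity
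\begin{equation}\label{symm}
\Sym\prod_{a<b}\frac{\theta_s(q^{-2}t_b/t_a)}{\theta_s(t_b/t_a)}\prod_{a=1}^m\theta_s(q^{2(2a-m-1)}t_a)=\gamma_m\prod_{a=1}^m\theta_s(t_a).
\end{equation}
It holds because the left hand side is holomorphic and has the quasi-periodicity of $\theta_s$ in each variable. At $s=0$ the constant $\gamma_m$ equals $\prod_{a\le m}(1-q^{-2a})/(1-q^{-2})$, so it is invertible.

Substituting the strings into the definition of $W_I$, and applying \eqref{symm} in each block, we obtain
$$W_{I(\bm)}(t,\hat z;x)=\gamma_\bm(s)\,\omega_\bm(t,w;x)\prod_{a,c}\prod_{j=1}^{\Lambda_c-1}\theta_s(q^{2j-\Lambda_c}t_a/w_c).$$
Here $\gamma_\bm$ is $\prod\gamma_{m_c}$ times a power of $q$. The same formula applies to $W_{I(\bm)}(t^{-1},z^{-1};y)$, since $z^{-1}$ consists of reversed strings. The extra theta functions cancel against $\Omega$, because $\Gamma(\zeta)\Gamma(1/\zeta)\theta_s(\zeta)\theta_p(1/\zeta)=1$. What is left of $\Omega$ is the phase function of $\su$. Hence
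\begin{equation}\label{spec}
u_{\hat zz}(x,y)_{I(\bm)I(\bm')}=\gamma_\bm(s)\,\su_{\bm\bm'}(x,y)\,\gamma_{\bm'}(p),
\end{equation}
provided that the contours agree.

To compare the contours, let $|w_1|\gg\dots\gg|w_r|$ and let $s$ be small. For small $\epsilon>0$, the torus $|t_j^1|=(1-\epsilon)^j|z_j|$ on the strands of $U_{I(\bm')}$ is admissible for the left hand side of \eqref{spec}. On the right hand side, use \eqref{symm} and the symmetry of the integrand to replace $\gamma_{\bm'}\omega_{\bm'}/L!$ by the single product which comes from $U_{I(\bm')}$. The admissibility conditions for the resulting integrand are also linear in $\log|q|$ and $\log|q^{\Lambda_c}|$. They hold on the unit torus in the initial domain, and they hold on the torus just described. By convexity, the integral over the latter is the analytic continuation of the integral over the former. This proves \eqref{spec}.

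Now take $z'=\hat z$ in \eqref{fact}. Since $\varpi\Theta=\Theta_\Lambda\varpi$, we get
\begin{equation}\label{PQ}
\Xi\,\gamma(s)\,\su(x,y)\,\gamma(p)=P_\Lambda(x)\,\Theta_\Lambda\,Q_\Lambda(y).
\end{equation}
Here $\gamma=\operatorname{diag}(\gamma_\bm)$, the matrix $P_\Lambda$ consists of the rows $I(\bm)$ of $u(\hat z;x,0)\iota$, and $Q_\Lambda$ consists of the columns $I(\bm)$ of $\varpi u(z;0,y)$. We have $Q_\Lambda(0)=1$, and $P_\Lambda(0)$ is diagonal and invertible. By \eqref{main2}, $\Theta_\Lambda=1$ when $x=0$ or $y=0$. These two specializations of \eqref{PQ} determine $P_\Lambda$ and $Q_\Lambda$, and \eqref{conj2} follows, up to conjugation by $\gamma(0)$.

The product of the intertwiners along one string, followed by $\varpi$, is an intertwiner with values in $V_{\Lambda_c}(w_c)$. So by Proposition \ref{trig}, the matrix $\xi(z;p)Q_\Lambda$ equals $\cJ_\Lambda$ times a diagonal matrix independent of $w$. Put $K_\Lambda=\xi(z^{-1};s)P_\Lambda$. Then \eqref{PQ} becomes
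\begin{equation}\label{KPsi}
K_\Lambda\Psi_\Lambda=\xi(z^{-1};s)\,\xi(z;p)\,\Xi\;\gamma(s)\,\su(x,y)\,D(y),
\end{equation}
with $D$ diagonal, invertible and independent of $w$.

The ratio $\xi(z^{-1};s)/\xi(\hat z^{-1};s)$ depends only on $s$. Hence Proposition \ref{trig}, applied to the cuts between strings, shows that $K_\Lambda$ satisfies \eqref{Keq} and that its $A$-weights lie in $Q_+$.

\subsection{The renormalized trace}

It remains to prove \eqref{conj1}. We drop the subscript $\Lambda$. The Hopf algebra of \cite{ESV} with parameter $q^{-1}$ is $(\U,\Delta^{\rm op})$, via $E_i=e_i$ and $F_i=f_i$, and its universal R-matrix is $\cR^{-1}$. Give the Verma module the index $0$. Up to normalization, the intertwiners for $\Delta^{\rm op}$ are the operators $\cR_{c0}^{-1}\Phi_c$. Let $\Psi^{\rm op}$ be their trace function.

By definition, $F$ is $\mathbb J^{-1}\Psi^{\rm op}$ multiplied on the right by a diagonal matrix which depends only on $y$. Here $\mathbb J$ is the iterated dynamical twist of \cite{ESV}. By the cocycle identity, for each cut it is the product of $\mathbb J_{AB}$ and a neutral matrix, where $\mathbb J_{AB}$ has neutral part $1$, has $A$-weights in $-Q_+$, and satisfies
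\begin{equation}\label{abrr2}
\cR_{BA}^{-1}\,\sigma_x^{-1}(\mathbb J_{AB})=\mathbb J_{AB}\,q^{-T}.
\end{equation}
Thus \eqref{conj1} follows from \eqref{KPsi} and the next lemma.

\begin{lem}
The matrix $\mathbb J^{-1}\Psi^{\rm op}(K\Psi)^{-1}$ is diagonal, and it is independent of $w$ and $y$.
\end{lem}

\begin{proof}
Fix a cut. It suffices to show that the matrix is neutral and independent of $y$, modulo terms of degree $\ge j$ in $x$, for every $j$. The symbol $\bullet$ will denote various invertible neutral matrices which are independent of $y$.

Let $\phi_A,\phi_B$ be the products of the $\Phi_c$ over $A$ and $B$. Then $\phi_A'=\cR_{A0}^{-1}\phi_A$ is an intertwiner for $\Delta^{\rm op}$. Let $\cR^{(j)}$ be $\cR$ with its component of weight $\beta$ multiplied by $x^{j\beta}$. For an operator $X$ of weight zero on $B$, respectively on $A$, consider the normalized traces
\begin{align*}
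S_j(X)&=\Tr\big(\phi_A'\,(\cR_{B0}^{(j)})^{-1}X\phi_B\,x^D\big),\\
S_j'(X)&=\Tr\big(\cR_{A0}^{(j)}X\phi_A'\,\phi_B\,x^D\big).
\end{align*}
We have $S_0'(1)=\Psi$. The matrix $\Psi^{\rm op}$ is obtained from $S_0(1)$ by applying the R-matrices which identify the tensor products for $\Delta$ and $\Delta^{\rm op}$ inside $A$ and inside $B$. So $\mathbb J^{-1}\Psi^{\rm op}=\bullet\,\mathbb J_{AB}^{-1}S_0(1)$.

In each trace, move the Verma component of the R-matrix to the left, once around the trace. Passing $x^D$ increases $j$ by one. Passing an intertwiner applies $\Delta$ or $\Delta^{\rm op}$. From $(1\otimes\Delta)\cR=\cR_{13}\cR_{12}$ we obtain
$$S_j(X)=(\cR_{BA}^{(j)})^{-1}S_{j+1}(X'),\qquad S_j'(X)=\cR_{AB}^{(j+1)}S_{j+1}'(X').$$
Here $X'=\sum aXb$, where $\sum a\otimes b$ is $(\cR^{(j+1)})^{-1}$ in the first formula and $\cR^{(j+1)}$ in the second. This series converges $x$-adically. It has weight zero, and it is invertible if $X$ is.

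Modulo degree $j$, we may replace $\cR^{(j)}$ by its Cartan part in $S_j$ and $S_j'$. Since $\nu_A+\nu_B=0$, the two Cartan parts $q^{-T_{B0}}$ and $q^{T_{A0}}$ differ inside the trace only by the factor $q^{(\nu_B,\nu_B)}$. Hence $S_j(X)\equiv\bullet\,S_j'(X'')$ for any invertible $X,X''$ independent of $y$.

Finally, iterating \eqref{abrr2} and \eqref{Keq}, we have, modulo degree $j$,
\begin{gather*}
(\cR_{BA}^{(0)})^{-1}\cdots(\cR_{BA}^{(j-1)})^{-1}\equiv\mathbb J_{AB}\,q^{-jT},\\
K\,\cR_{AB}^{(1)}\cdots\cR_{AB}^{(j)}=q^{jT}\sigma_x^j(K)\equiv\bullet .
\end{gather*}
Combining these relations gives $\mathbb J^{-1}\Psi^{\rm op}\equiv\bullet\,K\Psi$.
\end{proof}

This completes the proof of Theorem \ref{conj}.

\medskip
\noindent{\bf Remark.} The last lemma does not use that $n=2$. Hence, for vector representations of any $\mathfrak{sl}_n$, the renormalized trace function of \cite{ESV} is given by \eqref{conj1}, with the integral \eqref{onetorus} in place of $\su$.

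\begin{thebibliography}{ABRR}\small

\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, Universal solutions of quantum dynamical Yang-Baxter equations, Lett. Math. Phys. 44 (1998).

\bibitem[CP]{CP} V. Chari, A. Pressley, Quantum affine algebras and affine Hecke algebras, Pacific J. Math. 174 (1996).

\bibitem[ESV]{ESV} P. Etingof, O. Schiffmann, A. Varchenko, Traces of intertwiners for quantum groups and difference equations II, Lett. Math. Phys. 62 (2002); arXiv:math/0207157.

\bibitem[EV]{EV} P. Etingof, A. Varchenko, Traces of intertwiners for quantum groups and difference equations I, Duke Math. J. 104 (2000); arXiv:math/9907181.

\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, Quantum affine algebras and holonomic difference equations, Comm. Math. Phys. 146 (1992).

\bibitem[FTV]{FTV} G. Felder, V. Tarasov, A. Varchenko, Monodromy of solutions of the elliptic quantum Knizhnik-Zamolodchikov-Bernard difference equations, Internat. J. Math. 10 (1999); arXiv:q-alg/9705017.

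\bibitem[FV]{FV} G. Felder, A. Varchenko, The $q$-deformed Knizhnik-Zamolodchikov-Bernard heat equation, Comm. Math. Phys. 221 (2001); arXiv:math/9809139.

\bibitem[Ko]{Ko} H. Konno, Elliptic weight functions and elliptic $q$-KZ equation, J. Integrable Syst. 2 (2017).

\bibitem[RSV]{RSV} E. Rains, Y. Sun, A. Varchenko, Affine Macdonald conjectures and special values of Felder-Varchenko functions, Selecta Math. 24 (2018); arXiv:1610.01917.

\bibitem[RTV]{RTV} R. Rim\'anyi, V. Tarasov, A. Varchenko, Elliptic and K-theoretic stable envelopes and Newton polytopes, Selecta Math. 25 (2019).

\bibitem[Sm]{Sm} F. Smirnov, Form factors in completely integrable models of quantum field theory, World Scientific, 1992.

\bibitem[S1]{S1} Y. Sun, Traces of intertwiners for quantum affine $\mathfrak{sl}_2$ and Felder-Varchenko functions, Comm. Math. Phys. 347 (2016); arXiv:1508.03918.

\bibitem[S2]{S2} Y. Sun, Traces of intertwiners for quantum affine algebras and difference equations (after Etingof-Schiffmann-Varchenko), Transform. Groups 23 (2018); arXiv:1609.09038.

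\bibitem[TV]{TV} V. Tarasov, A. Varchenko, Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, Ast\'erisque 246 (1997).

\end{thebibliography}
\end{document}
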